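\documentclass[oneside,leqno,a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{times}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{mainlemma}[equation]{Main Lemma}
\theoremstyle{definition}
\newtheorem{defi}[equation]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ft}{\mathfrak t}
\DeclareMathOperator{\ad}{ad}
\newcommand{\head}[1]{\par\bigskip\noindent{\bf #1}\ }

\title{\bf A direct proof of the nondegeneracy criterion\\
for locally homogeneous CR-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
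\maketitle

\section{Introduction}

On a homogeneous space one expects every local invariant to be computable by
linear algebra at a single point. For a locally homogeneous CR-manifold $M$ the
input for such a computation is its CR-algebra $(\fg,\fq)$, introduced by Medori
and Nacinovich \cite{MN}. The main theorem of Fels' paper \cite{F} (the first
theorem of Section~5 there) determines from $(\fg,\fq)$ whether $M$ is
$k$-nondegenerate in the sense of \cite{BHR}, and whether it is holomorphically
degenerate. In this paper we derive that theorem straight from the definitions of
the two notions.

\medskip

The known proof takes three steps. First, the definition of $k$-nondegeneracy,
which involves derivatives of defining functions, is translated into a condition
on Freeman's subbundles \cite{Fr} and the higher Levi forms; this is done in the
appendix of \cite{KZ}. Second, these tensors are evaluated by Lie brackets in
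$\fg^\C$. Third, holomorphic degeneracy is reduced to the failure of finite
nondegeneracy by a general theorem on real-analytic CR-manifolds,
\cite[Theorem 11.5.1]{BER}. The second step has been shortened since \cite{F}. One
can work with left-invariant fields on the group, as in \cite[\S1.2]{AMN}, and the
shortest version we know is a lemma of Kruglikov and Santi \cite[\S2.2]{KS}, stated
there for hypersurfaces. In the later accounts known to us, such as
\cite{MMN,KS,MMM}, the first and third steps are either quoted or turned into
definitions.

\medskip

In the first part of this paper we replace the first two steps together by one
application of the Leibniz rule, formula \eqref{key}. No higher Levi forms, no
bundles of their kernels and no constant rank arguments occur. The general theorem
used in the third step is not needed either; its homogeneous case falls out of the
proof. The result is Theorem \ref{main}, which is the criterion of \cite{F} in full.
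Apart from calculus we use only the existence of local Lie groups and their
quotients.

Two ingredients have been used before. Comparing a symmetry with a CR vector field
which has the same value at the base point is also the device behind the lemma in
\cite{KS}. There it is applied to the bracket of two sections of Freeman's bundles,
here to the differential operators in the original definition. Further, the largest
subalgebra between $\fq$ and $\fq+\overline\fq$ and the fibration it defines go
back to \cite{MN} (see \cite[\S1.3]{MMN}), and both appear in Fels' proof.

\medskip

In the second part we treat the principal application in \cite{F}, the bound
$k\le c(\fq)+1\le7$ for orbits of real forms in flag manifolds $L/Q$ with $Q$
maximal. Marini, Medori and Nacinovich \cite[Theorem 2.11]{MMN} have since proved
$k\le3$ for every parabolic $Q$. We obtain both bounds in Theorem \ref{flag} by a
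short argument which does not distinguish between the types of root systems.

\medskip

Section 2 contains the definitions, and Section 3 describes the vector fields
attached to a CR-algebra. The criterion is proved in Section 4. Section 5 deals with
flag manifolds.

\section{Generic submanifolds and their nondegeneracy}

\noindent{\bf Notation.}
Let $M\subset\C^N$ be a real-analytic submanifold through a point $o$. We assume
that $M$ is generic, i.e., $T_xM+iT_xM=\C^N$ for all $x\in M$. Functions and vector
fields are complex-valued, real-analytic and considered as germs at $o$. We write
$\HH^{1,0}$ and $\HH^{0,1}$ for the bundles of vectors of type $(1,0)$ and $(0,1)$
in $T^\C M$. A {\it CR vector field}\/ is a section of $\HH^{0,1}$; equivalently, it
is a vector field on $M$ which annihilates the restrictions of all holomorphic
functions. Put
\begin{align*}
\cI&:=\{\text{functions on $\C^N$ which vanish on $M$}\},\\
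\cD_k&:=\operatorname{span}_\C\{\Lambda_1\cdots\Lambda_j:\ 0\le j\le k,\
\text{each $\Lambda_i$ a CR vector field}\}.
\end{align*}
An operator $D\in\cD_k$ acts on a function on $\C^N$ by acting on its restriction
to $M$. A {\it holomorphic vector field}\/ is a field
$Y=\sum y_m\,\partial/\partial z_m$ with holomorphic coefficients. It is tangent to
$M$ if $Y\rho$ vanishes on $M$ for all $\rho\in\cI$.

Recall that a holomorphic function which vanishes on $M$ is zero. Indeed, by
genericity its first derivatives vanish on $M$, and then so do all its derivatives.

\head{The two nondegeneracy conditions.}
We use the standard definitions, see \cite{BHR} and \cite[Ch.~11]{BER}.

\begin{defi}\label{def}
Let $E_k\subset\C^N$ be the span of the vectors
\[
\Bigl(D\frac{\partial\rho}{\partial z_1},\ldots,
D\frac{\partial\rho}{\partial z_N}\Bigr)(o),\qquad D\in\cD_k,\ \rho\in\cI .
\]
The germ $(M,o)$ is {\it $k$-nondegenerate}\/ if $k$ is the least integer $\ge0$ with
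$E_k=\C^N$, and {\it finitely nondegenerate}\/ if such a $k$ exists. It is
{\it holomorphically degenerate}\/ if some nonzero germ of a holomorphic vector field
is tangent to $M$.
\end{defi}

Usually one fixes a system of defining functions and a frame of $\HH^{0,1}$. By the
Leibniz rule and the involutivity of $\HH^{0,1}$ this gives the same spaces $E_k$.

Let $K_k\subset\C^N=T^{1,0}_o\C^N$ be the annihilator of $E_k$ under the standard
bilinear pairing. Thus $K_0=\HH^{1,0}_o$, and $E_k=\C^N$ means $K_k=0$. The operators
in $\cD_k$ commute with multiplication by holomorphic functions. For a holomorphic
vector field $Y$ we therefore have $DY\rho=\sum y_m\,D(\partial\rho/\partial z_m)$,
and so
\begin{equation}\label{test}
Y(o)\in K_k\quad\Longleftrightarrow\quad
(DY\rho)(o)=0\ \text{ for all }D\in\cD_k,\ \rho\in\cI .
\end{equation}

\section{CR-algebras and their vector fields}

\noindent{\bf The germ given by a CR-algebra.}
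A {\it CR-algebra}\/ $(\fg,\fq)$ consists of a finite-dimensional real Lie algebra
$\fg$ and a complex subalgebra $\fq$ of $\fl:=\fg^\C$. Let $\sigma$ be the
conjugation of $\fl$ with respect to $\fg$, and put
\[
\fh:=\fq+\sigma\fq .
\]
Let $L$ be a local complex Lie group with Lie algebra $\fl$, and let $G$ and $Q$ be
the local subgroups belonging to $\fg$ and $\fq$. We identify the local quotient
$Z=L/Q$ with a neighbourhood of its base point $o$ in $\C^N$. The CR-germ $(M,o)$
{\it associated with}\/ $(\fg,\fq)$ is the germ of the local $G$-orbit through $o$.

\head{Fundamental vector fields.}
The action of $L$ gives a complex Lie algebra homomorphism $w\mapsto X_w$ from $\fl$
to the holomorphic vector fields on $Z$. The map $w\mapsto X_w(o)$ is onto $\C^N$ and
has kernel $\fq$. Set
\[
\xi_v:=X_v+\overline{X_{\sigma v}},\qquad v\in\fl .
\]
This is complex linear in $v$, and for $v\in\fg$ these are the real fields which
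generate the action of $G$. Hence every $\xi_v$ is tangent to $M$, and
$T^\C_oM=\{\xi_v(o):v\in\fl\}$. The $(1,0)$-parts of these vectors fill $\C^N$, so $M$
is generic. The $(1,0)$-part of $\xi_v(o)$ vanishes exactly for $v\in\fq$, and the
$(0,1)$-part exactly for $v\in\sigma\fq$. Consequently,
\begin{equation}\label{fibres}
\HH^{0,1}_o=\{\xi_v(o):v\in\fq\},\qquad\qquad
X_w(o)\in\HH^{1,0}_o\ \Longleftrightarrow\ w\in\fh .
\end{equation}
For all $v,w\in\fl$ we also have
\begin{equation}\label{comm}
\xi_v\,\cI\subset\cI,\qquad [\xi_v,X_w]=X_{[v,w]},\qquad
[\xi_v,\cD_k]\subset\cD_k .
\end{equation}
The first relation is the tangency of $\xi_v$. The second holds because holomorphic
and antiholomorphic fields commute. For the third, let $\Lambda$ be a CR vector field
and $f$ a holomorphic function. Then $\xi_vf=X_vf$ is holomorphic, so
$[\xi_v,\Lambda]f=0$. Thus $[\xi_v,\Lambda]$ is again a CR vector field, and the claim
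follows since $[\xi_v,\cdot\,]$ is a derivation of the algebra of operators.

\section{Nondegeneracy of a germ, read off its CR-algebra}

Let $(M,o)$ be associated with $(\fg,\fq)$. Define a descending chain of subspaces of
$\fl$ by
\begin{equation}\label{rk}
\fr_0:=\fh,\qquad \fr_{k+1}:=\{w\in\fr_k:[\fq,w]\subset\fr_k\},\qquad
\fr_\infty:=\bigcap_k\fr_k .
\end{equation}
All of them contain $\fq$, because $\fq$ is a subalgebra.

\begin{mainlemma}\label{ML}
For $w\in\fl$ and $k\ge0$ we have $X_w(o)\in K_k$ if and only if $w\in\fr_k$. In
particular, $K_k\cong\fr_k/\fq$.
\end{mainlemma}

\begin{proof}
The case $k=0$ is \eqref{fibres}. Assume the statement for $k$. Either condition for
$k+1$ then implies $w\in\fr_k$, so let $w\in\fr_k$. Consider an element $v\in\fq$ and a
CR vector field $\Lambda$ with $\Lambda(o)=\xi_v(o)$. By \eqref{fibres}, every $v$ and
every $\Lambda$ occurs in such a pair. For $D\in\cD_k$ and $\rho\in\cI$, move $\xi_v$
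past $D$ and $X_w$:
\begin{equation}\label{key}
\xi_v\,DX_w\rho\;=\;[\xi_v,D]\,X_w\rho\;+\;DX_w(\xi_v\rho)\;+\;DX_{[v,w]}\rho
\qquad\text{on }M.
\end{equation}
Since $X_w(o)\in K_k$, the first two terms on the right vanish at $o$, by
\eqref{comm} and \eqref{test}. What remains is
\[
(\Lambda DX_w\rho)(o)=(DX_{[v,w]}\rho)(o).
\]
By \eqref{test}, the left side vanishes for all $\Lambda,D,\rho$ if and only if
$X_w(o)\in K_{k+1}$. By \eqref{test} and the induction hypothesis, the right side
vanishes for all $v,D,\rho$ if and only if $[\fq,w]\subset\fr_k$.
\end{proof}

\head{The criterion.}
Fels states his theorem in terms of the filtration
\begin{equation}\label{qk}
\fq^{(0)}:=\fq,\qquad
\fq^{(k+1)}:=\{w\in\fq^{(k)}:[w,\sigma\fq]\subset\fq^{(k)}+\sigma\fq\}
\end{equation}
and the subalgebra $\fq^{(\infty)}:=\fq\cap\sigma\fq$. The first part of the next
lemma translates \eqref{rk} into this notation.

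\begin{lemma}\label{alg}
{\rm(i)} $\fr_k\cap\sigma\fq=\sigma\fq^{(k)}$ and $\fr_k=\fq+\sigma\fq^{(k)}$ for all
integers $k\ge0$.

\noindent{\rm(ii)} $\fr_\infty$ is a subalgebra of $\fl$.
\end{lemma}

\begin{proof}
Note that $V=\fq+(V\cap\sigma\fq)$ for every subspace $V$ with $\fq\subset V\subset\fh$.

ad (i): By this remark the first identity implies the second. The first is clear for
$k=0$, and both identities for $k$ give
$\fr_{k+1}\cap\sigma\fq=\{w\in\sigma\fq^{(k)}:[\fq,w]\subset\fq+\sigma\fq^{(k)}\}
=\sigma\fq^{(k+1)}$.

ad (ii): By \eqref{rk}, $\fr_\infty$ is the largest $\ad(\fq)$-stable subspace of
$\fh$. The space $[\fr_\infty,\fr_\infty]$ is $\ad(\fq)$-stable by the Jacobi identity,
and by the remark it lies in $[\fq,\fr_\infty]+[\sigma\fq,\sigma\fq]\subset\fh$. Hence
it lies in $\fr_\infty$.
\end{proof}

\begin{theorem}[Fels]\label{main}
Let $(M,o)\subset(Z,o)$ be the CR-germ associated with a CR-algebra $(\fg,\fq)$.
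\begin{enumerate}
\item[\rm(i)] Let $k\ge1$. Then $(M,o)$ is $k$-nondegenerate if and only if
$\fq^{(k-1)}\ne\fq^{(k)}=\fq^{(\infty)}$. In that case
$k\le\dim\fq-\dim\fq^{(\infty)}$.
\item[\rm(ii)] $(M,o)$ is holomorphically degenerate if and only if some complex
subalgebra $\fr$ of $\fl$ satisfies $\fq\subsetneq\fr\subset\fq+\sigma\fq$. For any such
$\fr$, let $(M',o')$ be associated with $(\fg,\fr)$. Then there is a locally
equivariant CR-map $\Psi:M\to M'$ whose fibres are complex submanifolds of $Z$ of
dimension $s=\dim\fr/\fq>0$. In suitable coordinates $M=\C^s\times M'$ as germs, and
$\Psi$ is the projection.
\end{enumerate}
\end{theorem}

\begin{proof}
ad (i): By the Main Lemma, $k$-nondegeneracy means $\fr_{k-1}\ne\fr_k=\fq$. By Lemma
\ref{alg}.i, $\fr_j=\fq$ is equivalent to $\fq^{(j)}=\fq^{(\infty)}$. This gives the
criterion. The chain \eqref{rk} is constant as soon as two consecutive terms agree, so
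$k\le\dim\fh/\fq=\dim\fq-\dim\fq^{(\infty)}$.

ad (ii): Let $Y\ne0$ be a holomorphic vector field tangent to $M$. As $M$ is generic,
$Y$ is nonzero at points of $M$ arbitrarily close to $o$. Moving such a point to $o$ by
an element of $G$, we may assume $Y(o)\ne0$. All the functions $Y\rho$, $\rho\in\cI$,
vanish on $M$, so $Y(o)$ lies in every $K_k$ by \eqref{test}. By the Main Lemma
$\fr_\infty\ne\fq$, and by Lemma \ref{alg}.ii we can take $\fr=\fr_\infty$.

Conversely, let $\fr$ be given, with local subgroup $R\subset L$. The projection
$\pi:L/Q\to L/R$ is an equivariant holomorphic submersion. It maps the $G$-orbit $M$
onto the $G$-orbit $M'$; put $\Psi:=\pi|_M$. Choose coordinates centred at the base
points in which $\pi(z)=(z_{s+1},\ldots,z_N)$. The kernel of $d\pi$ on $T^{1,0}_oZ$ is
$\{X_w(o):w\in\fr\}$, which lies in $\HH^{1,0}_o$ by \eqref{fibres}. Since $G$ preserves
both $\ker d\pi$ and $\HH^{1,0}$, the same inclusion holds at every point of $M$ near
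$o$. In other words, $\partial/\partial z_1,\ldots,\partial/\partial z_s$ are tangent to
$M$. Hence $(M,o)$ is holomorphically degenerate. The real and imaginary parts of these
fields are tangent to $M$ as well, and they generate the translations along $\C^s$.
Therefore $M=\C^s\times M'$ near $o$.
\end{proof}

\noindent{\bf Remarks.}

\noindent$\bullet$ The proof shows that $(M,o)$ is holomorphically degenerate exactly
when $\fr_\infty\ne\fq$, that is, when it is not finitely nondegenerate. This is the
case of \cite[Theorem 11.5.1]{BER} which is quoted in \cite{F}.

\smallskip
\noindent$\bullet$ We did not need to know that the $\fq^{(k)}$ are subalgebras. This
follows by induction: if $\fq^{(k)}$ is a subalgebra, then $\fq^{(k+1)}$ is the
stabilizer in $\fq^{(k)}$ of the subspace $\fq^{(k)}+\sigma\fq$.

\section{The order of nondegeneracy in flag manifolds}

Now let $L$ be a connected complex semisimple Lie group, $G\subset L$ a real form and
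$M=G\cdot o$ an orbit in a flag manifold $Z=L/Q$. We take for $Q$ the isotropy group at
$o$, so that $(M,o)$ is associated with $(\fg,\fq)$.

\head{Roots and their levels.}
The parabolic subalgebra $\fq$ contains a $\sigma$-stable Cartan subalgebra $\ft$ of
$\fl$ (\cite[Theorem 2.6]{W}). We denote the root spaces by $\fl^\alpha$, and write
$\sigma$ also for the induced linear involution of the real span of the roots. Choose
positive roots whose root spaces lie in $\fq$. Let $a$ be the linear form which is $1$
on the simple roots $\alpha$ with $\fl^{-\alpha}\not\subset\fq$ and $0$ on the other
simple roots, and let $b:=a\circ\sigma$. Then
\[
\fq=\ft\oplus\bigoplus_{a(\alpha)\ge0}\fl^\alpha,\qquad
\sigma\fq=\ft\oplus\bigoplus_{b(\alpha)\ge0}\fl^\alpha .
\]
On the roots, $a$ and $b$ take integer values and have the same maximum $c(\fq)$. For
maximal $\fq$ this is the number so denoted in \cite{F}.

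Call a product $\ad_{v_1}\cdots\ad_{v_j}$ with all $v_i\in\fq$ a {\it word}\/ of length
$j\ge0$. By \eqref{rk}, $w\in\fr_k$ if and only if every word of length $\le k$ maps $w$
into $\fh$. Define the {\it level}\/ $d(\mu)$ of a root $\mu$ as the least length of a
word which does not map $\fl^\mu$ into $\fh$, and as $\infty$ if there is no such word.
Each $\fr_k$ is $\ad(\ft)$-stable, so it is the sum of $\ft$ and the root spaces of level
$>k$. A root $\mu$ of finite level has $\fl^\mu\not\subset\fq$, i.e., $a(\mu)<0$. If its
level is also positive, then $\fl^\mu\subset\fh$, and hence $b(\mu)\ge0$.

Describing the order of nondegeneracy by shortest chains of roots is also the approach
of \cite{MMN}, and we claim no novelty for the next lemma. We write $(\ ,\ )$ for the
Euclidean product induced by the Killing form.

\begin{lemma}\label{cube}
{\rm(i)} Let $\beta$ be a root of finite level $k\ge1$. Then there are roots
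$\alpha_1,\ldots,\alpha_k$, not necessarily distinct, with $a(\alpha_i)\ge0>b(\alpha_i)$,
such that for every $S\subset\{1,\ldots,k\}$ the sum
$\beta_S:=\beta+\sum_{i\in S}\alpha_i$ is a root of level $k-|S|$.

\noindent{\rm(ii)} If $\mu,\nu$ are roots of finite level with $a(\mu)\le a(\nu)$ and
$d(\mu)\ge d(\nu)+2$, then $(\mu,\nu)\le0$.
\end{lemma}

\begin{proof}
ad (i): Let $0\ne w\in\fl^\beta$. The multilinear map
\[
B:\fq\times\cdots\times\fq\to\fl/\fh,\qquad
B(v_1,\ldots,v_k):=\ad_{v_1}\cdots\ad_{v_k}w \bmod\fh,
\]
is nonzero. It is symmetric, since exchanging two neighbouring factors changes a word of
length $k$ by one of length $k-1$. It vanishes if $v_1\in\fq\cap\sigma\fq$, because
$[\fq\cap\sigma\fq,\fh]\subset\fh$. By symmetry the same holds for every $v_i$. Hence
$B(v_1,\ldots,v_k)\ne0$ for some root vectors $v_i\in\fl^{\alpha_i}$ with
$a(\alpha_i)\ge0>b(\alpha_i)$.

Apply the $\ad_{v_i}$, $i\in S$, to $w$ in any order, and call the result $w_S$. It has
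weight $\beta_S$. By symmetry the remaining $k-|S|$ factors take $w_S$ out of $\fh$. No
shorter word does so, because $d(\beta)=k$. In particular $w_S\notin\fq$, so $w_S$ is a
root vector, and $d(\beta_S)=k-|S|$.

ad (ii): If two distinct roots satisfy $(\mu,\nu)>0$, then $\nu-\mu$ is a root and
$[\fl^{\nu-\mu},\fl^\mu]=\fl^\nu$ (\cite[9.4 and 8.4]{H}). Here $a(\nu-\mu)\ge0$, so
$\fl^{\nu-\mu}\subset\fq$, and we would get $d(\mu)\le d(\nu)+1$.
\end{proof}

The following statement contains the last theorem of \cite[Section 6]{F} and the bound
$k\le3$ of \cite{MMN}.

\begin{theorem}\label{flag}
Let $M$ be an orbit of a real form of $L$ in the flag manifold $Z=L/Q$.
\begin{enumerate}
\item[\rm(i)] If $M$ is $k$-nondegenerate, then $k\le c(\fq)+1$ and $k\le3$.
\item[\rm(ii)] If $Q$ is maximal and $M$ is not open, then $M$ is finitely and
holomorphically nondegenerate.
\item[\rm(iii)] If $Q$ is not maximal and $M$ is a real hypersurface, then $M$ is
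holomorphically degenerate.
\end{enumerate}
\end{theorem}

\begin{proof}
ad (i): We may assume $k\ge1$. Since $\fr_{k-1}\ne\fr_k$, there is a root $\beta$ of
level $k$. Choose $\alpha_1,\ldots,\alpha_k$ as in Lemma \ref{cube}.i. The root
$\beta+\alpha_2+\cdots+\alpha_k$ has level $1$, so
\[
0\le b(\beta+\alpha_2+\cdots+\alpha_k)\le c(\fq)-(k-1).
\]
This is the first bound. Now suppose $k\ge4$, and consider the roots
\[
\beta,\qquad \mu:=\beta+\alpha_1+\alpha_2,\qquad
\nu:=\beta+\alpha_3+\cdots+\alpha_k,\qquad \gamma:=\beta+\alpha_1+\cdots+\alpha_k .
\]
Their levels are $k$, $k-2$, $2$ and $0$, and both $a(\mu)$ and $a(\nu)$ lie between
$a(\beta)$ and $a(\gamma)$. By Lemma \ref{cube}.ii the four products $(\beta,\mu)$,
$(\beta,\nu)$, $(\mu,\gamma)$, $(\nu,\gamma)$ are $\le0$. But $\beta+\gamma=\mu+\nu$, so
\[
(\beta+\gamma,\beta+\gamma)=(\beta+\gamma,\mu+\nu)\le0 .
\]
Thus $\gamma=-\beta$. This is impossible, since $a(\beta)$ and $a(\gamma)$ are both
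negative.

\smallskip
The other two parts are deduced from Theorem \ref{main} as in \cite{F}.

ad (ii): As $M$ is not open, $\fh\ne\fl$. By maximality, $\fq$ is the only subalgebra
between $\fq$ and $\fh$. In particular $\fr_\infty=\fq$.

ad (iii): Here $\fh$ has codimension $1$ in $\fl$, so it contains all root spaces except
one, say $\fl^\delta$. The subalgebra $\fq$ is the intersection of the maximal parabolic
subalgebras containing it, so one of these, $\fr$, does not contain $\fl^\delta$. Being a
sum of $\ft$ and root spaces, $\fr$ lies in $\fh$. Since $\fq$ is not maximal,
$\fr\ne\fq$.
\end{proof}

The bound $3$ is attained by the hypersurface orbit constructed in \cite[Section 6]{F}.

\end{document}
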